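\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\cO{{\mathcal O}}\def\cI{{\mathcal I}}
\def\ini{\mathrm{in}}

\title{Standard monomials and Frobenius splitting\\ for the Cayley Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Cayley Grassmannian $CG$ in arbitrary characteristic. We construct a basis of
standard monomials for its coordinate ring, and a degeneration to an explicit toric variety.
Its $119$ quadrics form a Gr\"obner basis of its ideal. In every positive characteristic,
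$CG\times CG$ has a Frobenius splitting vanishing to maximal order along the diagonal.
We deduce the analogue of Wahl's conjecture for $CG$, including the higher Gaussian maps.
\end{abstract}

\section{Introduction}

The projective geometry of a Grassmannian is governed by two structures. The first is the
basis of standard monomials, which shows that the Pl\"ucker quadrics generate its ideal.
The second is Frobenius splitting compatibly with diagonals, which gives vanishing theorems
in all characteristics. Both extend to rational homogeneous spaces. They do not extend
automatically to spherical varieties: already the square of a toric variety need not be split
compatibly with its diagonal \cite{pa}.

The Cayley Grassmannian $CG$ parametrizes the four dimensional subalgebras of the complex
octonions. Manivel \cite{ma} showed that it is a smooth, non homogeneous, spherical Fano
eightfold of index four and degree $182$ in $\PP^{27}$. He asked whether the $119$ quadrics
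containing $CG$ generate its ideal, and which powers of $CG$ are Frobenius split compatibly
with their diagonals. In this note we answer the first question, and the second one for the square.

We will see that $CG$ has a smooth model over $\ZZ$, so that we can work over any
algebraically closed field $K$. Let
$$\Pi=\{x\in\RR_{\ge 0}^8,\ \ x_i+x_{i+1}+x_{i+2}\le 1\ \text{ for }0\le i\le 5\},$$
the coordinates being numbered from $0$ to $7$.

\begin{theorem}\label{degeneration}
In any characteristic, $CG\subset\PP^{27}$ is projectively normal and has a flat degeneration
to the toric variety of $\Pi$. Its ideal has a Gr\"obner basis of $119$ quadrics.
In particular its homogeneous coordinate ring is Koszul.
\end{theorem}

Denote by $\cI$ the ideal sheaf of the diagonal $\Delta\subset CG\times CG$.

\begin{theorem}\label{splitting}
There is an anticanonical section $\sigma$ of $CG\times CG$, defined over $\ZZ$ and vanishing
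to order eight along $\Delta$, with the following property. In every characteristic $p>0$, a
scalar multiple of $\sigma^{p-1}$ splits $CG\times CG$ compatibly with $\Delta$.
\end{theorem}

For homogeneous spaces, splittings of maximal order along the diagonal were introduced by
Lakshmibai, Mehta and Parameswaran \cite{lmp}. Their aim was Wahl's conjecture on the
surjectivity of the Gaussian map, which Kumar had proved in characteristic zero \cite{ku}.
We get the following statement, in which the case $k=1$ of the second assertion is the analogue
of that conjecture.

\begin{corollary}\label{wahl}
In any characteristic, and for all $a,b\ge 0$,
$$H^i(CG\times CG,\cI^k(a,b))=0\qquad\text{for } i>0 \text{ and } 1\le k\le \min(a,b)+1.$$
Consequently, for $0\le k\le\min(a,b)$ the Gaussian map
$$H^0(CG\times CG,\cI^k(a,b))\longrightarrow H^0(CG,S^k\Omega^1_{CG}(a+b))$$
is surjective.
\end{corollary}

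Both theorems come from one observation. At a general point, the tangent space to $CG$ inside
the tangent space to $G(4,7)$ is a space of $3\times 4$ matrices of Hankel type. The initial
terms of the minors of such matrices were studied by Conca and Nam \cite{co,na}, and the polytope
$\Pi$ is one of those of \cite{ajr}. The methods we apply are known. Passing from initial terms to
equations is the technique of \cite{chv}, and detecting a splitting on an initial term is used
systematically in \cite{kn}. Determinantal splittings of maximal order were found for
Grassmannians in \cite{mp} and for flag varieties of type $A$ in \cite{lt}. For the equations of
symmetric varieties in characteristic zero, see also \cite{clm}.

The scope of this note is limited. The program proposed in \cite{ma} is to extend to all spherical
varieties what is known of the quantum cohomology and derived categories of homogeneous spaces.
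For $CG$ itself this was done in \cite{bm,gu}. We prove no general theorem of that kind, and
we do not decide whether the cube of $CG$ is split compatibly with its partial diagonals.

\section{The Cayley Grassmannian over the integers}

\subsection{A reminder about the three-form}

Let $\alpha,\beta,\gamma$ be characters generating the character group of a two dimensional split
torus, with $\alpha+\beta+\gamma=0$. Let $V$ be the free $\ZZ$-module with a basis of weight
vectors $u_0,u_{\pm\alpha},u_{\pm\beta},u_{\pm\gamma}$, and dual basis
$v_0,v_{\pm\alpha},v_{\pm\beta},v_{\pm\gamma}$. The torus preserves the three-form
$$\Omega=v_0\wedge(v_\alpha\wedge v_{-\alpha}+v_\beta\wedge v_{-\beta}+v_\gamma\wedge v_{-\gamma})
+v_\alpha\wedge v_\beta\wedge v_\gamma+v_{-\alpha}\wedge v_{-\beta}\wedge v_{-\gamma}.$$
Let $T$ be the tautological bundle on $G(4,V)$. We define $CG$ as the zero scheme of $\Omega$,
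considered as a section of $\wedge^3T^*$, and we denote by $\cO(1)$ the Pl\"ucker line bundle.

We use two facts from \cite[Section 3.2]{ma}. Over $\CC$, this scheme is the Cayley Grassmannian,
and in particular it is connected. Its Hilbert polynomial is
\begin{equation}\label{hilbert}
P(k)=\frac{y^2(y^2-1)(13y^4+7y^2+4)}{2880},\qquad y=k+2.
\end{equation}
Thus $P(0)=1$, $P(1)=28$ and $P(2)=287$.

\begin{proposition}\label{smooth}
The scheme $CG$ is smooth over $\ZZ$. Its geometric fibers are connected, of dimension eight,
with canonical bundle $\cO(-4)$ and Hilbert polynomial $P$.
\end{proposition}

{\it Proof.}
We show that the differential of the section $\Omega$ is surjective at each point $T$ of each
geometric fiber. Its image is the subspace of $\wedge^3T^*$ spanned by the forms
$\ell\wedge(\iota_u\Omega)|_T$, for $\ell\in T^*$ and $u\in V$. The locus where it is not
surjective is closed and stable under the torus. By Borel's theorem it is enough to consider the
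fixed points.

The seven weights of $V$ are distinct. So the fixed points are the coordinate four-planes that
contain none of the five triples appearing in $\Omega$. The permutations of $\alpha,\beta,\gamma$
and the change of sign of all the weights lift to signed permutations of the basis preserving
$\Omega$. Up to these symmetries there are three fixed points:
$$\langle u_0,u_\alpha,u_\beta,u_{-\gamma}\rangle,\qquad
\langle u_\beta,u_{-\beta},u_\gamma,u_{-\gamma}\rangle,\qquad
\langle u_\alpha,u_{-\beta},u_\gamma,u_{-\gamma}\rangle.$$
On the first one $\iota_{u_\gamma}\Omega$ is a symplectic form, and on the second one so is
$\iota_{u_0}\Omega$. In dimension four, the product with a symplectic form is an isomorphism from
$T^*$ to $\wedge^3T^*$ in any characteristic. On the third one, contraction with
$u_0,u_\beta,u_{-\alpha}$ gives up to sign
$$v_\gamma\wedge v_{-\gamma},\qquad v_\alpha\wedge v_\gamma,\qquad v_{-\beta}\wedge v_{-\gamma}.$$
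Each of the four basis vectors of $\wedge^3T^*$ is divisible by one of these.

This proves that $CG$ is smooth of relative dimension eight. Since it is projective over $\ZZ$,
the number of connected components and the Hilbert polynomial are the same for all the geometric
fibers. Finally $\det(\wedge^3T^*)=\cO(3)$ and $G(4,7)$ has index seven, so adjunction gives the
canonical bundle.
$\Box$

\subsection{A Hankel chart}

Let $o=\langle u_\beta,u_{-\beta},u_\gamma,u_{-\gamma}\rangle$. We rename the coordinates as
$$(t_0,t_1,t_2,t_3)=(v_\beta,v_\gamma,-v_{-\gamma},v_{-\beta}),\qquad
(m_0,m_1,m_2)=(v_\alpha,v_0,v_{-\alpha}).$$
Omitting the wedge signs, we have
$$\Omega=m_0t_0t_1+m_1(t_0t_3-t_1t_2)+m_2t_2t_3-m_0m_1m_2.$$
A four-plane in the standard chart centered at $o$ has equations $m_i=\sum_jM_{ij}t_j$, for a
matrix $M$ with rows numbered $0,1,2$ and columns numbered $0,1,2,3$. On this chart we trivialize
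$\cO(1)$ in the usual way. The Pl\"ucker coordinates are then, up to sign, the minors of $M$ of all
sizes, including the empty minor $1$.

Let us restrict $\Omega$ to this four-plane. Its last term contributes the maximal minors of $M$.
The other terms give
\begin{multline*}
(M_{02}-M_{10})t_0t_1t_2+(M_{03}-M_{11})t_0t_1t_3\\
+(M_{20}-M_{12})t_0t_2t_3+(M_{21}-M_{13})t_1t_2t_3.
\end{multline*}
For $0\le n\le 7$, choose one entry $M_{ij}$ with $2i+j=n$ and call it $c_n$. We have proved:

\begin{lemma}\label{chart}
The functions $c_0,\ldots,c_7$ are local coordinates on $CG$ at $o$. Modulo terms of order at least
three, $M$ is equal to
$$H(c)=(c_{2i+j})=\begin{pmatrix}c_0&c_1&c_2&c_3\\ c_2&c_3&c_4&c_5\\ c_4&c_5&c_6&c_7\end{pmatrix}.$$
\end{lemma}

\subsection{Initial monomials}\label{order}

Give $c_n$ the weight $n^2$. The {\it initial monomial} $\ini(f)$ of a non zero power series $f$ in
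the $c_n$ is selected as follows. We keep the monomials of $f$ of lowest degree, then those of
highest weight, and we break ties lexicographically. This comes from a total order compatible
with products, so $\ini(fg)=\ini(f)\ini(g)$.

\begin{definition}
A subset $A$ of $\{0,\ldots,7\}$ is sparse if any two of its elements differ by at least three.
We let $c^A=\prod_{n\in A}c_n$.
\end{definition}

There are $1+8+15+4=28$ sparse sets. Their indicator vectors are the lattice points of $\Pi$.

\begin{lemma}\label{minors}
The initial term of any minor of $M$ is the product of the diagonal entries of the corresponding
minor of $H(c)$. The monomials obtained in this way are the $c^A$, for $A$ sparse.
\end{lemma}

{\it Proof.}
Consider rows $i_1<\cdots<i_r$ and columns $j_1<\cdots<j_r$. In the minor of $H(c)$, the term
indexed by a permutation $w$ has weight
$$\sum_s(2i_s+j_{w(s)})^2=\text{constant}+4\sum_si_sj_{w(s)}.$$
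By the rearrangement inequality, the maximum is reached only for the identity. So this minor of
$H(c)$ is non zero, and it is the part of lowest degree of the minor of $M$. This proves the first
claim. The successive indices $2i_s+j_s$ differ by at least three.

Conversely, sets with at most one element clearly occur. The four maximal minors give
$\{0,3,6\}$, $\{0,3,7\}$, $\{0,4,7\}$ and $\{1,4,7\}$. A sparse pair is $\{n,n'+3\}$ with
$0\le n\le n'\le 4$. The map $(i,j)\mapsto 2i+j$ sends the two chains
$$(0,0)<(0,1)<(0,2)<(1,2),\qquad (0,0)<(1,0)<(1,1)<(1,2)$$
to $0,1,2,4$ and $0,2,3,4$, and it sends $(0,1)<(1,1)$ to $1,3$. So we can always write $n=2i+j$
and $n'=2i'+j'$ with $i\le i'\le 1$ and $j\le j'\le 2$. We take the rows $i,i'+1$ and the columns
$j,j'+1$.
$\Box$

\medskip
For each sparse set $A$ we fix a minor $p_A$ of $M$ with initial term $c^A$. We consider it as a
section of $\cO(1)$ on $CG$.

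\section{Splitting the diagonal}

\subsection{A reminder about Frobenius splitting}

Let $Y$ be a smooth connected projective variety in characteristic $p$, and let $\tau$ be a section
of $\omega_Y^{-1}$ with divisor $Z$. By duality for the Frobenius morphism $F$, the section
$\tau^{p-1}$ defines a map $F_*\cO_Y\rightarrow\cO_Y$. We need the following facts
\cite[Sections 1.3 and 1.4]{bk}.
\begin{enumerate}
\item Suppose that in local coordinates $z_1,\ldots,z_n$ at some point, the monomial
$(z_1\cdots z_n)^{p-1}$ occurs in the expansion of $\tau^{p-1}$. Then after rescaling $\tau$, this
map is a Frobenius splitting.
\item If $\tau^{p-1}$ is a splitting, it is compatible with each component of $Z$.
\item If $\tau^{p-1}$ is a splitting, $q=p^e$ and $0\le Z'\le (q-1)Z$, then the natural map
$\cO_Y\rightarrow F^e_*\cO_Y(Z')$ splits. So for any divisor $N$, the group $H^i(Y,N)$ embeds in
$H^i(Y,qN+Z')$.
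\end{enumerate}

\subsection{Four determinants}

Near $(o,o)$, a point of $CG\times CG$ is given by two matrices $M$ and $M'$. Let $D=M'-M$. We
denote by $M_i$ and $D_i$ the rows of $M$ and $D$. For a set $J$ of three columns, we denote by
$|M|_J$ the corresponding maximal minor. Let
$$s_1=|D|_{012},\qquad s_2=|D|_{123},\qquad
s_3=\det\begin{pmatrix}D_1\\ D_2\\ M_0\\ M_1\end{pmatrix},\qquad
s_4=|M|_{012}\,|M'|_{123}.$$

\begin{lemma}\label{sections}
These functions extend to global sections of $\cO(1,1)$, defined over $\ZZ$. They vanish along
$\Delta$ to orders at least $3,3,2,0$ respectively.
\end{lemma}

{\it Proof.}
Expand $s_1,s_2,s_3$ by linearity in each row $D_i=M'_i-M_i$. We get sums of determinants in which
some rows come from $M$ and the others from $M'$. By Laplace expansion, each of them is an integer
combination of products of a minor of $M$ by a minor of $M'$. Hence it is bilinear in the two sets of
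Pl\"ucker coordinates, as is $s_4$.

The entries of $D$ vanish on the diagonal, which gives the orders of vanishing in our chart. They
hold everywhere because $\Delta$ is smooth and irreducible.
$\Box$

\medskip
By Proposition \ref{smooth}, the product $\sigma=s_1s_2s_3s_4$ is an anticanonical section of
$CG\times CG$. It vanishes to order at least eight along $\Delta$.

We use the local coordinates $c_n$ and $d_n=c'_n-c_n$ at $(o,o)$. To define initial monomials in these
sixteen variables we apply the following rules, in this order:
\begin{enumerate}
\item keep the monomials of lowest total degree;
\item keep those of lowest degree in the $d_n$;
\item keep those for which the sum of the indices of the factors $c_n$ is largest;
\item keep those of highest weight, where $c_n$ and $d_n$ have weight $n^2$;
\item break ties lexicographically.
\end{enumerate}
Again, initial monomials are multiplicative.

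\begin{lemma}\label{initial}
The initial terms of $s_1,s_2,s_3,s_4$ are respectively
$$d_0d_3d_6,\qquad d_1d_4d_7,\qquad d_2d_5\,c_2c_5,\qquad c_0c_3c_6\,c_1c_4c_7,$$
each with coefficient one.
\end{lemma}

{\it Proof.}
By Lemma \ref{chart}, the linear parts of $M$, $D$ and $M'$ are $H(c)$, $H(d)$ and $H(c)+H(d)$. We
substitute these in the determinants. The computation below shows that the results are non zero,
so they are what the first rule retains.

The second rule only affects $s_4$, which becomes $|H(c)|_{012}|H(c)|_{123}$. All the terms of a
given minor of $H(c)$ have the same sum of indices, so the third rule has no effect on
$s_1,s_2,s_4$. For these three sections we conclude by Lemma \ref{minors}.

Expand $s_3$ along its last two rows. The minor of $H(c)$ with rows $0,1$ and columns $j<j'$ has
sum of indices $2+j+j'$. So the third rule selects the columns $2,3$, and leaves
$$\det\begin{pmatrix}d_2&d_3\\ d_4&d_5\end{pmatrix}\det\begin{pmatrix}c_2&c_3\\ c_4&c_5\end{pmatrix}.$$
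The fourth rule gives $d_2d_5c_2c_5$.
$\Box$

\medskip
{\it Proof of Theorem \ref{splitting}.}
By Lemma \ref{initial}, the initial monomial of $\sigma$ is the product of the sixteen coordinates,
in any characteristic. In particular the order of $\sigma$ along $\Delta$ is exactly eight. Changing
the local trivialization of the anticanonical bundle multiplies $\sigma$ by a unit, which does not
affect the initial monomial. The initial monomial of $\sigma^{p-1}$ is
$(c_0\cdots c_7d_0\cdots d_7)^{p-1}$. So after rescaling, $\sigma^{p-1}$ is a splitting.

Let $\pi:Y\rightarrow CG\times CG$ be the blow-up of $\Delta$, with exceptional divisor $E$. We have
$\omega_Y^{-1}=\pi^*\omega_{CG\times CG}^{-1}(-7E)$. Hence $\sigma$ lifts to an anticanonical section
$\tau$ of $Y$, vanishing on $E$. The map defined by $\tau^{p-1}$ sends $1$ to $1$ outside $E$, hence
everywhere. So it is a splitting of $Y$, compatible with $E$. Since $\pi_*\cO_Y(-E)=\cI$, the
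splitting of $CG\times CG$ is compatible with $\Delta$.
$\Box$

\medskip
In particular $CG\simeq\Delta$ is split in every positive characteristic. So its ample line bundles
have no higher cohomology. The same holds in characteristic zero by Kodaira's theorem, and we get:

\begin{corollary}\label{dimension}
In any characteristic, $h^0(CG,\cO(k))=P(k)$ for all $k\ge 0$.
\end{corollary}

\subsection{Gaussian maps}

{\it Proof of Corollary \ref{wahl}.}
Write $(a,b)$ for the class of $\pi^*\cO(a,b)$ on $Y$. The diagonal of a projective space is cut out
by bilinear forms, so $(1,1)-E$ is globally generated. Hence $(a,b)-tE$ is nef for $t=\min(a,b)$. If
$a,b>0$ it is also ample for small $t>0$, because $-E$ is relatively ample. Therefore
\begin{equation}\label{ample}
(a,b)-tE\ \text{ is ample for }\ 0<t<\min(a,b).
\end{equation}

Suppose that the characteristic is $p>0$. Let $S$ be the pull-back of the divisor of $s_4$. It has
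class $(1,1)$ and does not contain $E$. The divisor $Z$ of $\tau$ thus satisfies $Z\ge E+S$.
Let $N=(a,b)-kE$, with $1\le k\le\min(a,b)+1$. By (\ref{ample}), the class
$$A=3N+2(E+S)=(3a+2,3b+2)-(3k-2)E$$
is ample. Write $q=p^e=3m+r$ with $0\le r\le 2$. Since $2m\le q-1$, we have an injection
$$H^i(Y,N)\hookrightarrow H^i(Y,qN+2m(E+S))=H^i(Y,mA+rN).$$
For $i>0$ and $e$ large, the last group vanishes by Serre's theorem. As
$R\pi_*\cO_Y(-kE)=\cI^k$, this is the vanishing we claimed. The sheaves $\cI^k$ are flat over $\ZZ$,
so the case of characteristic zero follows by semicontinuity.

Finally $\cI^k/\cI^{k+1}=S^k\Omega^1_{CG}$. So the cokernel of the Gaussian map embeds in
$H^1(CG\times CG,\cI^{k+1}(a,b))$, which vanishes for $0\le k\le\min(a,b)$.
$\Box$

\section{The toric degeneration}

\subsection{Lattice points}

\begin{lemma}\label{deal}
Every lattice point of $k\Pi$ is a sum of $k$ lattice points of $\Pi$.
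\end{lemma}

{\it Proof.}
Encode such a point $x$ by the sequence $n_1\le n_2\le\cdots$ in which each $n$ is repeated $x_n$
times. At most $k$ terms lie among any three consecutive integers, so $n_{j+k}\ge n_j+3$. Hence the
sets $\{n_j,n_{j+k},n_{j+2k},\ldots\}$, for $1\le j\le k$, are sparse.
$\Box$

\medskip
We call this the {\it sorted decomposition} of $x$. The lemma implies that the vertices of $\Pi$ are
lattice points. So the number of lattice points in $k\Pi$ is a polynomial $L(k)$ of degree eight.

\begin{proposition}\label{ehrhart}
We have $L=P$.
\end{proposition}

{\it Proof.}
A lattice point $x$ is interior to $k\Pi$ if and only if $k\ge 4$ and $x-(1,\ldots,1)$ belongs to
$(k-4)\Pi$. By Ehrhart reciprocity, $L(-k)=L(k-4)$ and $L$ vanishes at $-1,-2,-3$. In terms of
$y=k+2$, this means that $L$ is the product of $y^2(y^2-1)$ by an even polynomial of degree four. By
(\ref{hilbert}) the same is true of $P$. So it is enough to compare the values at $k=0,1,2$. We
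already know that $L(0)=1$ and $L(1)=28$.

The number $L(2)$ counts the words of length eight in $0,1,2$ in which any three consecutive letters
have sum at most two. Let $w_{ab}$ be the number of such words of a given length that end with $ab$.
Adding one letter replaces $w_{bc}$ by the sum of the $w_{ab}$ for $a\le 2-b-c$. We get:
$$\begin{array}{c|cccccc|c}
\text{length} & w_{00} & w_{01} & w_{02} & w_{10} & w_{11} & w_{20} & \text{total}\\ \hline
3 & 3 & 2 & 1 & 2 & 1 & 1 & 10\\
4 & 6 & 5 & 3 & 3 & 2 & 1 & 20\\
5 & 10 & 9 & 6 & 7 & 5 & 3 & 40\\
6 & 20 & 17 & 10 & 14 & 9 & 6 & 76\\
7 & 40 & 34 & 20 & 26 & 17 & 10 & 147\\
8 & 76 & 66 & 40 & 51 & 34 & 20 & 287
\end{array}$$
Hence $L(2)=287=P(2)$.
$\Box$

\subsection{Standard monomials}

Let $x$ be a lattice point of $k\Pi$, with sorted decomposition $A_1,\ldots,A_k$. We call
$p_x=p_{A_1}\cdots p_{A_k}$ a {\it standard monomial} of degree $k$.

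\begin{proposition}\label{basis}
In any characteristic, the standard monomials of degree $k$ form a basis of $H^0(CG,\cO(k))$.
\end{proposition}

{\it Proof.}
The initial monomial of $p_x$ is $c^x$. These are pairwise distinct, so the $p_x$ are linearly
independent. By Proposition \ref{ehrhart} and Corollary \ref{dimension}, their number is the dimension
of $H^0(CG,\cO(k))$.
$\Box$

\medskip
In particular the $28$ sections $p_A$ generate the section ring of $\cO(1)$, and they embed $CG$ in
$\PP^{27}$ as a projectively normal variety.

\subsection{The equations}

Consider the polynomial ring with one variable $X_A$ for each sparse set. Let $I$ be the ideal of
$CG$, that is, the kernel of $X_A\mapsto p_A$. Let $J$ be the kernel of
$$X_A\mapsto c^Ac_\infty^{3-|A|},$$
where $c_\infty$ is a new variable. By Lemma \ref{deal}, $J$ is the ideal of the toric variety of
$\Pi$. By Propositions \ref{ehrhart} and \ref{basis}, $I$ and $J$ have the same Hilbert function.

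We use the sorting theorem of Sturmfels and De Negri \cite[Section 6.2]{eh}. To sort two monomials of
the same degree, list the variables of their product in increasing order and distribute them
alternately between two new monomials. Suppose that a finite set of monomials of the same degree is
stable under this operation. The theorem states that the binomials equating each unsorted pair with its
sorted pair form a Gr\"obner basis of the toric ideal, for a term order in which the unsorted pairs are
the leading terms.

We order the variables by their indices, with $c_\infty$ last. Sorting is then the case $k=2$ of the
proof of Lemma \ref{deal}, so the theorem applies to $J$. Its Gr\"obner basis consists of
$\binom{29}{2}-287=119$ binomials $X_AX_B-X_{A'}X_{B'}$.

\medskip
{\it Proof of Theorem \ref{degeneration}.}
For each of these binomials, $p_Ap_B$ and $p_{A'}p_{B'}$ have the same initial term. By Proposition
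\ref{basis} we get a straightening relation
\begin{equation}\label{straight}
p_Ap_B-p_{A'}p_{B'}=\sum_x\lambda_xp_x.
\end{equation}
Here $x$ runs over the lattice points of $2\Pi$ such that $c^x$ comes strictly after $c^Ac^B$ in the
order of Section \ref{order}.

That order is defined by a succession of integral linear forms. So on the finite set $2\Pi\cap\ZZ^8$
it is induced by a single integral linear form $\phi$, the earlier monomials having the larger values.
Give $X_A$ the weight $\phi(A)+C$, with $C$ large enough for all the weights to be positive. The part
of highest weight of the relation (\ref{straight}) is then $X_AX_B-X_{A'}X_{B'}$. Hence the initial
ideal of $I$ for these weights contains $J$, and it is equal to $J$ since the Hilbert functions agree.
This gives the flat degeneration.

Refine the weights by the term order of the sorting theorem. The leading terms of the relations
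(\ref{straight}) generate the initial ideal of $J$, which is also that of $I$. So these $119$ quadrics
form a Gr\"obner basis of $I$. A graded algebra with a quadratic Gr\"obner basis is Koszul
\cite[Section 6.1]{eh}.
$\Box$

\subsection{Concluding remarks}

The degree $182$ of $CG$ is now the normalized volume of $\Pi$. By \cite{ajr}, it therefore counts the
extensions of a partial cyclic order. The index four corresponds to the fact that $4\Pi$ is the first
multiple of $\Pi$ with an interior lattice point.

Manivel suggested deducing the quadratic generation of the ideal from a splitting of
$CG\times CG\times CG$ compatible with two partial diagonals. Our proof does not go through such a
splitting, and our construction does not provide one. The section $s_1s_2s_3$ has degree three in each
factor. Using it for both diagonals would give degree six in the middle factor, while the anticanonical
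bundle has degree four. The question remains open for the cube and the higher powers.

\end{document}
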